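\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,natbib,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lin}{\mathrm{lin}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\allowdisplaybreaks

\begin{document}

\title{Exact uniform rates for spatial trend regression on $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the uniform convergence rate for estimating an $r$-smooth trend from irregularly spaced spatial data whose errors have $q$ moments, an integrable covariance, and mixing coefficients of order $\ell^{-\theta}$. The results cover all $r>0$, $q\geq 2$ and $\theta\geq 0$, both pure and mixed increasing domains, and sampling regions whose sides grow at different rates, subject to a lower bound on the shortest side. We find the exact worst-case rate of spline and wavelet ridge estimators and show that no linear estimator improves on it. We also find the minimax rate over all estimators, which can be polynomially faster. It is attained by a robust series estimator that uses neither $q$ nor $\theta$. Upper and lower bounds match without logarithmic gaps. They give necessary and sufficient conditions for Stone's rate and show how these conditions depend on the shape of the region.
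\end{abstract}

\maketitle

\section{Introduction}

Temperature, pollution and population are recorded at scattered locations, and their analysis often begins by separating a smooth trend from spatially correlated noise. When the whole trend surface is of interest, the natural measure of accuracy is the largest error over the region.

The goal of this paper is to find the exact order of this error in the trend model of \cite{KM24}. There, $n$ random sites fall in a box $R_n\subset\R^d$ of volume $A_n$, and the trend has H\"older smoothness $r$. Their Theorem 2.1 shows that spline and wavelet ridge estimators converge uniformly at the rate $(\log n/A_n)^{r/(2r+d)}$. It requires $r\geq d$, a $\beta$-mixing condition, and several inequalities linking the moments of the errors, the block sizes and the sieve dimension. The rate is that of \cite{St82} when $A_n$ and $n$ have the same order. The theorem leaves open whether the rate is optimal when $A_n/n\to0$, which of the conditions are needed, and what happens when they fail.

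Several sufficient conditions for optimal uniform rates are known. For series estimators, see \cite{BCCK15} and \cite{CC15}. The latter need $2+d/r$ moments of martingale difference errors and ask whether two moments could suffice. For kernel methods, see \cite{Ha08} for time series, \cite{El07} for lattice fields and \cite{KM22} for the present model. \cite{DH26} obtain uniform rates for spline estimators with spatial functional data under a joint sub-Gaussian condition. Median-of-means estimators \citep{NY83} have been studied for regression with independent data by \cite{BG23}, and for mixing sequences by \cite{LO11} and \cite{LT26}. We know of no earlier work with matching upper and lower bounds in terms of the moments, the mixing rate and the shape of the region.

Our contributions are as follows. Let the errors have $q$ moments and mixing coefficients of order $\ell^{-\theta}$ at distance $\ell$, and put
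\[
\delta_n=(\log A_n/A_n)^{r/(2r+d)}.
\]
First, we find the exact worst-case rate of the series ridge estimator for every $r>0$, and we prove that it is the best rate of any linear estimator. When the sides of $R_n$ are comparable, this rate is of order $\delta_n$ if and only if
\begin{equation}\label{eq:crit}
\Big(1-\frac1q\Big)\frac{\theta}{\theta+d}\geq\frac{r+d}{2r+d}.
\end{equation}
For such regions, $\beta$-mixing can be weakened to $\alpha$-mixing between two sites and the remaining ones without changing the rate.

Second, we find the minimax rate over all estimators and construct a series estimator that attains it without knowledge of $q$ or $\theta$. For comparable sides, $\delta_n$ is attainable if and only if $\theta\geq d^2/(2r)$, and two moments suffice. Without mixing, the minimax rate is $A_n^{-r/(2r+2d)}$. The lower bounds hold however large $n$ is, so they settle optimality in the mixed increasing domain case.

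Third, we allow the sides of $R_n$ to grow at different rates. The volume then no longer determines the rate. Dependence enters through a single length $\ell_n$, and the minimax rate depends on the ratio of $\ell_n$ to the longest side.

Fourth, we show that series ridge estimators attain $\delta_n$ for every L\'evy-driven moving average field with a bounded integrable kernel and $2+d/r$ moments.

Section \ref{Sec:main} gives the setting and the main results, Section \ref{Sec:ex} gives examples, and Section \ref{Sec:conc} lists what remains open. All proofs are in the Appendix.

\subsection{Notation}
Distances and diameters in $\R^d$ refer to the maximum norm. We write $|B|$ for the volume of a set, $\|\cdot\|_\infty$ for the supremum norm and $\|\cdot\|_p$ for $L^p$ norms. The relation $a_n\lesssim b_n$ means that $a_n/b_n$ is bounded, and $a_n\sim b_n$ means that $a_n\lesssim b_n\lesssim a_n$. Let $\rho$ be the largest integer smaller than $r$. The H\"older norm $\|f\|_{\Lambda^r}$ is the sum of the largest supremum norm of the derivatives of $f$ up to order $\rho$ and the largest $(r-\rho)$-H\"older constant of those of order $\rho$. All $O_p$ statements are uniform over the distributions that satisfy the stated assumptions with given constants.

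\section{Series trend estimators}\label{Sec:main}

We describe the model, the design and the dependence structure in Sections \ref{Sub:model}--\ref{Sub:dep}. Upper bounds follow in Sections \ref{Sub:unif}--\ref{Sub:rob}, lower bounds in Section \ref{Sub:low}, and the extension to $\alpha$-mixing in Section \ref{Sub:alpha}.

\subsection{Spatial trend regression model}\label{Sub:model}
Let $R_0=[-1/2,1/2]^d$ and $R_n=\prod_{j=1}^d[-A_{n,j}/2,A_{n,j}/2]$ with $A_{n,j}\geq1$. Put $A_n=\prod_jA_{n,j}$ and $\overline A_n=\max_jA_{n,j}$. For vectors, $A_nz$ and $s/A_n$ denote coordinatewise multiplication and division by $(A_{n,1},\dots,A_{n,d})$. We observe sites $S_i\in R_n$ and responses
\[
Y_i=m_0(Z_i)+\eta(Z_i)e(S_i)+\sigma_\varepsilon(Z_i)\varepsilon_i,\qquad Z_i=S_i/A_n,\quad i=1,\dots,n.
\]
Fix real numbers $r>0$, $q\geq2$, $\theta\geq0$ and $M\geq1$.

\begin{assumption}\label{A:model}
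\begin{itemize}
\item[(i)] $\|m_0\|_{\Lambda^r}\leq M$, and $\eta,\sigma_\varepsilon:R_0\to[0,M]$ are measurable.
\item[(ii)] The field $e$ is measurable, strictly stationary and centered, with $\|e(0)\|_q\leq M$ and $\int_{\R^d}|\sigma_e(x)|dx\leq M$, where $\sigma_e(x)=\E[e(0)e(x)]$.
\item[(iii)] The $\varepsilon_i$ are i.i.d.\ and centered, with $\|\varepsilon_1\|_q\leq M$.
\end{itemize}
\end{assumption}

\subsection{Sampling design}
We use the stochastic design of \cite{La03}.

\begin{assumption}\label{A:design}
$A_n\to\infty$ and $A_n\lesssim n$. The $Z_i$ are i.i.d.\ with a fixed density $g$ that is bounded away from zero and infinity on $R_0$. The sites, $e$ and $\{\varepsilon_i\}$ are independent.
\end{assumption}

This includes the pure ($A_n\sim n$) and mixed ($A_n/n\to0$) increasing domain cases. There is no upper bound on $n$ in terms of $A_n$.

\subsection{Dependence structure}\label{Sub:dep}
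For finite sets $T_1,T_2$, let $\bar\beta(T_1,T_2)$ be the total variation distance between the joint law of $(e|_{T_1},e|_{T_2})$ and the product of its two marginals. Define
\begin{equation}\label{eq:beta}
\beta_n(\ell)=\sup\{\bar\beta(T_1,T_2):T_1,T_2\subset R_n\text{ finite},\ \diam T_1\leq\ell,\ d(T_1,T_2)\geq\ell\},
\end{equation}
with $\sup\emptyset=0$. This measures the dependence between a cube and the part of the region that lies at least one side length away from it. In terms of the coefficient $\beta(a;b)$ of \cite{KM24}, we have $\beta_n(\ell)\leq\beta(\ell/2;A_n)$.

\begin{assumption}\label{A:mix}
$\beta_n(\ell)\leq M\ell^{-\theta}$ for all $\ell\geq1$.
\end{assumption}

For $\theta=0$ this is no restriction. Let $\mathcal P_n$ be the class of models satisfying Assumptions \ref{A:model} and \ref{A:mix}. Up to a factor $2^d$, the number of cubes of side $\ell$ needed to cover $R_n$ is
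\[
N_n(\ell)=\prod_{j=1}^d\max\{1,A_{n,j}/\ell\}.
\]
We define the \emph{dependence length}
\[
\ell_n=\min\{\ell\geq1:N_n(\ell)\leq\ell^\theta\}.
\]
Thus $N_n(\ell_n)=\ell_n^\theta$. It is the largest scale on which Assumption \ref{A:mix} allows, with non-negligible probability, a strongly dependent patch somewhere in $R_n$.

\subsection{Uniform convergence rates}\label{Sub:unif}
Let $\psi_J=(\psi_{J,1},\dots,\psi_{J,J})'$ be basis functions on $R_0$, and let $\Psi$ be the $n\times J$ matrix with rows $\psi_J(Z_i)'$. For $\varsigma_n\in[0,1]$, the series ridge estimator is
\[
\hat m(z)=\psi_J(z)'(\Psi'\Psi/n+\varsigma_nI_J)^{-}\Psi'Y/n .
\]

\begin{assumption}\label{A:sieve}
The following hold with a constant $C_\psi$ that does not depend on $J$.
\begin{itemize}
\item[(i)] $|\psi_{J,j}|\leq C_\psi\sqrt J\,1_{Q_j}$, where $Q_j\subset R_0$ is a cube with side in $[J^{-1/d},C_\psi J^{-1/d}]$. No point lies in more than $C_\psi$ of these cubes.
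\item[(ii)] The eigenvalues of $\int_{R_0}\psi_J\psi_J'$ are at least $1/C_\psi$.
\item[(iii)] $\inf_b\|f-\psi_J'b\|_\infty\leq C_\psi J^{-r/d}\|f\|_{\Lambda^r}$ for all $f$.
\end{itemize}
\end{assumption}

These are standard properties of $L^2$-normalized tensor-product B-splines of order greater than $r$ with quasi-uniform knots \citep{Sc07}. They also hold for the scaling functions of boundary-corrected wavelets of regularity greater than $r$ \citep{CDV93}. An orthogonal change of basis leaves $\hat m$ unchanged, so the wavelet basis itself is covered. Put
\[
v_n(h,\ell)=\prod_{j=1}^d\min\{\ell,1+A_{n,j}h\}.
\]

\begin{proposition}\label{P:gen}
Suppose that Assumptions \ref{A:model}, \ref{A:design} and \ref{A:sieve} hold and $J(\log A_n)^3\leq A_n$.
\begin{itemize}
\item[(i)] $\|\hat m-m_0\|_\infty=O_p(J^{-r/d}+\varsigma_n+J/\sqrt{A_n})$.
\item[(ii)] For every $\epsilon>0$ there is $C_\epsilon$ such that, for all large $n$ and each $\ell\geq1$,
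\[
\|\hat m-m_0\|_\infty\leq C_\epsilon\bigg\{J^{-r/d}+\varsigma_n+\sqrt{\frac{J\log A_n}{A_n}}+J\Big(\frac{v_n(J^{-1/d},\ell)}{A_n}\Big)^{1-1/q}\bigg\}
\]
with probability at least $1-\epsilon-2^dN_n(\ell)\beta_n(\ell)$.
\end{itemize}
\end{proposition}

Part (ii) contains Theorem 2.1 of \cite{KM24}. To see this, let $\ell$ be the longest side of their large blocks, which fit inside $R_n$. Their Assumption 2.2(ii) gives $N_n(\ell)\beta_n(\ell)\to0$, and their Assumption 2.4(iii) makes the last term $O(\sqrt{J/A_n})$. The conditions $r\geq d$ and $J^3\log n/n\to0$ are not needed, and the ridge penalty contributes $\varsigma_n$ instead of $J\varsigma_n$.

\subsection{Exact uniform rates for spline and wavelet estimators}
Let $h_n\in(0,1)$ solve
\begin{equation}\label{eq:hn}
h^{r+d}=\min\big\{A_n^{-1/2},\ (v_n(h,\ell_n)/A_n)^{1-1/q}\big\}.
\end{equation}
The solution is unique because the right side divided by $h^d$ decreases in $h$. Define
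\[
\delta_n^{\lin}=\max\{\delta_n,h_n^r\}.
\]

\begin{theorem}\label{T:lin}
Suppose that Assumptions \ref{A:model}--\ref{A:sieve} hold. If $J\sim(\delta_n^{\lin})^{-d/r}$ and $\varsigma_n\lesssim\delta_n^{\lin}$, then $\|\hat m-m_0\|_\infty=O_p(\delta_n^{\lin})$.
\end{theorem}

\subsection{A robust series estimator}\label{Sub:rob}
A single large patch of noise can spoil a least squares fit. We therefore fit piecewise polynomials to block averages by least absolute deviations, a regression version of the median of means.

Choose $c_*\in(0,1]$, an integer $k_0\geq2$ and $C_T$, depending only on $(d,r)$, with the following properties. If $P$ is a polynomial of degree at most $\rho$ with $\sup_{R_0}|P|=1$, then $\int_{R_0}|P|\geq c_*$, and $P$ oscillates by at most $c_*/2$ on every subcube of side $1/k_0$. On a cube of side $h$, every $f$ is within $C_T\|f\|_{\Lambda^r}h^r$ of a polynomial of degree at most $\rho$. Such constants exist by equivalence of norms and Taylor's theorem. Put
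\[
\epsilon_0=c_*/8,\qquad D=(4k_0)^d,\qquad C_*=C_TM+8(1+C_TM)/c_*.
\]
Let $\mathcal H$ be the set of numbers $h=2^{-j}$ in $[\delta_n^{1/r},1]$. For $h\in\mathcal H$ put $\Xi_h=A_nh^{2r+d}/\log A_n\geq1$, and let $K_h$ be the smallest number of the form $k_0^d2^i$, $i\geq0$, such that
\begin{equation}\label{eq:K}
K_h\geq\frac{32D^2}{\epsilon_0^2}\cdot\frac{\log A_n}{\log(\mathrm e\,\Xi_h)}.
\end{equation}

Partition $R_n$ into $h^{-d}$ \emph{cells} with sides $A_{n,j}h$. Cut each cell into $k_0$ equal parts in every direction. Then repeatedly halve all boxes along a longest side until each cell consists of $K_h$ congruent \emph{blocks}. Let $\bar Y_B$ and $\bar P_B$ be the averages of $Y_i$ and $P(Z_i)$ over the sites in a block $B$. On each rescaled cell, $\tilde m_h$ is a polynomial $P$ of degree at most $\rho$ that minimizes
\[
\sum_{B\subset\text{cell}}|\bar Y_B-\bar P_B|.
\]
If some block is empty, set $\tilde m_h=0$.

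We select $h$ by the method of \cite{Le91}, with the bias bound as the known quantity. Let $\tilde h$ be the smallest $h\in\mathcal H$ such that
\[
\|\tilde m_h-\tilde m_{h'}\|_\infty\leq2C_*(h')^r\quad\text{for all }h'\in\mathcal H\text{ with }h'\geq h,
\]
and put $\tilde m=\tilde m_{\tilde h}$. This estimator uses $r$ and the H\"older radius, but nothing about the errors. Define
\[
\delta_n^*=\max\Big\{\delta_n,\ \min\big\{(\ell_n/\overline A_n)^r,\ A_n^{-r/(2r+2d)}\big\}\Big\}.
\]

\begin{theorem}\label{T:rob}
Under Assumptions \ref{A:model}--\ref{A:mix}, $\|\tilde m-m_0\|_\infty=O_p(\delta_n^*)$.
\end{theorem}

\subsection{Lower bounds}\label{Sub:low}
An estimator is \emph{linear} if it has the form $\sum_iY_iw_i(z)$, where the $w_i$ are bounded functions that may depend on the sites but not on the responses. This includes series estimators with any basis and any quadratic penalty, local polynomials, smoothing splines and kriging, as long as the tuning does not use the responses.

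\begin{theorem}\label{T:low}
Suppose that Assumption \ref{A:design} holds and
\begin{equation}\label{eq:thick}
\min_jA_{n,j}\geq(A_n/\log A_n)^{1/(2r+d)}.
\end{equation}
There is $c>0$ such that, for all large $n$,
\begin{itemize}
\item[(i)] every estimator $\check m$ satisfies $\sup_{\mathcal P_n}\Prob(\|\check m-m_0\|_\infty\geq c\,\delta_n^*)\geq c$;
\item[(ii)] every linear estimator $\check m$ satisfies $\sup_{\mathcal P_n}\Prob(\|\check m-m_0\|_\infty\geq c\,\delta_n^{\lin})\geq c$.
\end{itemize}
\end{theorem}

Hence, under (\ref{eq:thick}), $\delta_n^*$ is the minimax rate and $\delta_n^{\lin}$ is the linear minimax rate. Condition (\ref{eq:thick}) says that a smoothing window of the usual size has at least unit length in every direction. It is not used in any upper bound.

For (i), we use noise that occasionally looks exactly like a bump in the trend. For (ii), we write a bump in the trend as an average of smaller and taller noise bumps. This resembles the convex hull argument of \cite{DJ98}. To get a bound in probability for arbitrary weights, we need noise at all smaller scales simultaneously.

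The rates are explicit when the sides are comparable. Put
\begin{equation}\label{eq:lambda}
\lambda=\max\Big\{\frac12,\ \Big(1-\frac1q\Big)\frac\theta{\theta+d}\Big\}.
\end{equation}

\begin{corollary}\label{C:iso}
Suppose that Assumption \ref{A:design} holds and $A_{n,j}\sim A_n^{1/d}$ for all $j$. The linear minimax rate over $\mathcal P_n$ is $\max\{\delta_n,A_n^{-\lambda r/(r+d)}\}$. It is of order $\delta_n$ if and only if (\ref{eq:crit}) holds, that is,
\[
q>2+\frac dr\qquad\text{and}\qquad\theta\geq\frac{dq(r+d)}{qr-2r-d}.
\]
For every $q\geq2$, the minimax rate over all estimators is
\[
\delta_n^*\sim\begin{cases}
A_n^{-r/(2r+2d)},&0\leq\theta\leq d^2/(2r+d),\\
A_n^{-r\theta/\{d(\theta+d)\}},&d^2/(2r+d)<\theta<d^2/(2r),\\
(\log A_n/A_n)^{r/(2r+d)},&\theta\geq d^2/(2r).
\end{cases}
\]
\end{corollary}

Thus the series ridge estimator is minimax exactly when (\ref{eq:crit}) holds or $\theta\leq d^2/(2r+d)$. In all other cases it loses a power of $A_n$. For example, if $d=r=2$ and $q=6$, then $\hat m$ needs $\theta\geq8$ to attain $\delta_n$, whereas $\tilde m$ needs $\theta\geq1$. In the present model, the question of \cite{CC15} about two moments has a negative answer for linear estimators and a positive one for $\tilde m$.

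\subsection{Uniform rates under $\alpha$-mixing}\label{Sub:alpha}
Let $\bar\alpha(T_1,T_2)$ be the supremum of $|\Prob(E_1\cap E_2)-\Prob(E_1)\Prob(E_2)|$ over events $E_k$ determined by $e|_{T_k}$. Define $\alpha_n(\ell)$ as in (\ref{eq:beta}), with $\bar\alpha$ in place of $\bar\beta$ and with $T_1$ restricted to at most two points. Then $\alpha_n\leq\beta_n$. The condition $\alpha_n(\ell)\lesssim\ell^{-\theta}$ also follows from the common assumption that $\bar\alpha(T_1,T_2)$ is at most a constant times $d(T_1,T_2)^{-\theta}$ times the size of the smaller set (cf.\ \citealp{Tr90}).

\begin{theorem}\label{T:alpha}
Suppose that Assumptions \ref{A:model}, \ref{A:design} and \ref{A:sieve} hold and $\alpha_n(\ell)\leq M\ell^{-\theta}$ for all $\ell\geq1$. Put $\delta_n^\alpha=\max\{\delta_n,A_n^{-\lambda r/(r+d)}\}$. If $J\sim(\delta_n^\alpha)^{-d/r}$ and $\varsigma_n\lesssim\delta_n^\alpha$, then $\|\hat m-m_0\|_\infty=O_p(\delta_n^\alpha)$.
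\end{theorem}

By Corollary \ref{C:iso}, this is sharp for comparable sides. When $d=1$ and $\lambda>1/2$, the number $1/(1-\lambda)$ is the exponent in the Fuk--Nagaev inequality of \citet[Chapter 6]{Ri17}. Our proof adapts the martingale blocking of \cite{DGM10} to random fields.

\section{Examples}\label{Sec:ex}

\subsection{Elongated regions}
By Theorems \ref{T:rob} and \ref{T:low}, under (\ref{eq:thick}) the rate $\delta_n$ is attainable if and only if $\ell_n\lesssim\overline A_n\delta_n^{1/r}$. Let $d=2$, $r=1$, $A_{n,1}=A_n^a$ and $A_{n,2}=A_n^{1-a}$ with $1/2\leq a\leq3/4$. Then $\ell_n=\max\{A_n^{1/(2+\theta)},A_n^{a/(1+\theta)}\}$, and the criterion becomes
\[
\max\Big\{\frac1{2+\theta},\frac a{1+\theta}\Big\}\leq a-\frac14 .
\]
A square region needs $\theta\geq2$. A region of the same volume with $a=3/4$ needs only $\theta\geq1/2$.

\subsection{Shot noise fields}
Let $\Pi_k$, $k\geq0$, be independent Poisson processes on $\R^d$ with constant intensities $\nu_k$. Each point $y$ carries an independent symmetric sign $\zeta$. For bounded, compactly supported functions $f_k$, put
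\begin{equation}\label{eq:shot}
e(x)=\sum_k\sum_{(y,\zeta)\in\Pi_k}\zeta f_k(x-y).
\end{equation}

\begin{proposition}\label{P:shot}
If the first sum below is finite, then $e$ is a centered stationary field with
\[
\|e(0)\|_q\leq C_q\sum_k\big(\nu_k^{1/2}\|f_k\|_2+\nu_k^{1/q}\|f_k\|_q\big),\qquad\int|\sigma_e|\leq\sum_k\nu_k\|f_k\|_1^2.
\]
Moreover, $\bar\beta(T_1,T_2)$ is at most twice the expected number of terms in (\ref{eq:shot}) that are nonzero somewhere on $T_1$ and somewhere on $T_2$.
\end{proposition}

In particular, if $f_k$ is supported in a cube of side $t_k$ and $\sum_{k:t_k\geq\ell}\nu_kt_k^d\lesssim\ell^{-\theta}$, then $\beta_n(\ell)\lesssim\ell^{-\theta}$. Fields of this type are used in the proof of Theorem \ref{T:low}.

\subsection{L\'evy-driven MA random fields}
Let $\mathcal L$ be a homogeneous, independently scattered, infinitely divisible random measure on $\R^d$ with mean zero. Put $e(x)=\int\kappa(x-y)\mathcal L(dy)$. This class contains the CARMA fields of \cite{BM17}. Proposition 3.1 of \cite{KM24} treats exponential kernels and certain L\'evy measures with nine moments. The next result needs no mixing condition.

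\begin{proposition}\label{P:levy}
Let $\kappa$ be bounded and integrable, and let $\E|\mathcal L([0,1]^d)|^q<\infty$ with $q=2+d/r$. Suppose that Assumptions \ref{A:model}(i), (iii), \ref{A:design} and \ref{A:sieve} hold. If $J\sim\delta_n^{-d/r}$ and $\varsigma_n\lesssim\delta_n$, then $\|\hat m-m_0\|_\infty=O_p(\delta_n)$.
\end{proposition}

\section{Conclusion}\label{Sec:conc}
We have found the minimax and linear minimax uniform rates for the spatial trend model, for all smoothness, moment and mixing exponents. Series ridge estimators always attain the linear rate, and a robust series estimator attains the minimax rate. As usual in minimax theory, the least favorable distributions depend on $n$.

Three questions are not settled here. We do not know the exact rates for regions so thin that (\ref{eq:thick}) fails, although our upper bounds apply to them. We have not determined the minimax rate over all estimators under the weaker condition of Theorem \ref{T:alpha}. Finally, we treat $r$ as known and have not optimized the constants in $\tilde m$.

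\appendix

\section{Proofs for Section \ref{Sec:main}}

Throughout, $A=A_n$, $L=\log A$, $\mu=n/A\gtrsim1$, $u_i=Y_i-m_0(Z_i)$, and $n_B$ is the number of sites in a set $B$. We write $\Prob_S$ and $\E_S$ for probability and expectation given the sites. The constants $c,C>0$ depend only on the constants in the assumptions, and $n$ is large.

Given the sites, $\|u_i\|_q\leq2M^2$. The $\varepsilon_i$ are independent of each other and of $e$. Hence the mixing coefficients between two disjoint subfamilies of $\{u_i\}$ are at most those of $e$ between the corresponding sets of sites.

\subsection{Proof of Proposition \ref{P:gen}}

(Step 1) We reduce the problem to a maximum of local sums. Let $\hat G=\Psi'\Psi/n$. By Assumptions \ref{A:design} and \ref{A:sieve}, the eigenvalues of $\E\hat G$ lie in $[c,C]$, and each row of $\hat G-\E\hat G$ has at most $C$ nonzero entries. Each entry of $\hat G$ is an average of $n$ independent variables whose size and variance are at most $CJ$. Since $n/J\gtrsim L^3$, Bernstein's inequality and a union bound show that $\hat G-\E\hat G$ tends to zero in spectral norm in probability.

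Let $\Omega_n$ be the event that the eigenvalues of $\hat G$ lie in $[c/2,2C]$ and that Lemma \ref{L:design} holds for the boxes $A_nQ_j$. Then $\Prob(\Omega_n)\to1$. We work on $\Omega_n$.

For $\varsigma\in[0,1]$ we have $(\hat G+\varsigma I)^{-1}=C_0^{-1}\sum_{k\geq0}H^k$, where $H=I-(\hat G+\varsigma I)/C_0$ has spectral norm at most $1-c$ for a suitable constant $C_0$. A nonzero entry of $H^k$ requires a chain of at most $k$ overlaps between the cubes $Q_j$. So each row of $H^k$ has at most $C(1+k)^d$ nonzero entries, and its absolute sum is at most $C(1+k)^{d/2}(1-c)^k$. It follows that $(\hat G+\varsigma I)^{-1}$ is bounded as an operator on $\ell^\infty$. This is the argument of \cite{DMS84}; see \cite{Hu03} for related bounds in spline regression.

Choose $f=\psi_J'b$ with $\|m_0-f\|_\infty\leq CJ^{-r/d}$. Each $A_nQ_j$ contains at most $Cn/J$ sites, so $\|\Psi'x/n\|_\infty\leq CJ^{-1/2}\|x\|_\infty$ for $x\in\R^n$. In particular, $b=\hat G^{-1}\Psi'(f(Z_i))_i/n$ satisfies $\|b\|_\infty\leq CJ^{-1/2}$. The coefficient vector of $\hat m-f$ is
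\[
(\hat G+\varsigma_nI)^{-1}\big\{\Psi'((m_0-f)(Z_i))_i/n-\varsigma_nb+\Psi'u/n\big\}.
\]
Since $\|\psi_J'x\|_\infty\leq C\sqrt J\|x\|_\infty$, we obtain
\begin{equation}\label{eq:red}
\|\hat m-m_0\|_\infty\leq C\Big(J^{-r/d}+\varsigma_n+\frac Jn\max_j|T_j|\Big),\qquad T_j=\sum_ia_{ji}u_i,\quad a_{ji}=\frac{\psi_{J,j}(Z_i)}{\sqrt J}.
\end{equation}
Here $\sum_j|a_{ji}|\leq C$, and Lemma \ref{L:design} gives
\begin{equation}\label{eq:V}
\max_j\sum_{i,k}|a_{ji}a_{jk}\E_Su_iu_k|\leq V:=C\mu^2A/J.
\end{equation}
Therefore $\E_S\max_jT_j^2\leq JV$, which proves (i).

(Step 2) Tile $R_n$ by at most $2^dN_n(\ell)$ cubes $B$ of side $\ell$, and color them by the parities of their indices. Cubes of the same color are at distance at least $\ell$. Put $U_{jB}=\sum_{i:S_i\in B}a_{ji}u_i$. By Lemma \ref{L:cited}(a), the vectors $(U_{jB})_j$ can be replaced by copies that are independent within each color. The replacement changes something with conditional probability at most $2^dN_n(\ell)\beta_n(\ell)$. Lemma \ref{L:cited}(b) and (\ref{eq:V}) then give
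\[
\Prob_S\big(\max_j|T_j|>2^dx\big)\leq2^dN_n(\ell)\beta_n(\ell)+CJ\exp(-cx^2/V)+Cx^{-q}\sum_{j,B}n_{B\cap A_nQ_j}^q.
\]
Put $v=v_n(J^{-1/d},\ell)\geq1$. Each set $F=B\cap A_nQ_j$ has volume at most $Cv$. By Lemma \ref{L:count},
\begin{equation}\label{eq:count}
\E n_F^q=n\E\big[1\{S_1\in F\}n_F^{q-1}\big]\leq Cn\Prob(S_1\in F)(\mu v)^{q-1}.
\end{equation}
The sum over $j$ and $B$ is thus at most $Cn(\mu v)^{q-1}=C\mu^qAv^{q-1}$. Take $x=\Gamma\mu\{\sqrt{AL/J}+A^{1/q}v^{1-1/q}\}$ and integrate over the sites. The last two terms contribute at most $CA^{1-c\Gamma^2}+C\Gamma^{-q}$. Choosing $\Gamma$ large and using (\ref{eq:red}) proves (ii). \qed

\subsection{Proof of Theorem \ref{T:lin}}
Let $h=(\delta_n^{\lin})^{1/r}$, so that $J\sim h^{-d}$. Since $h^r\geq\delta_n$, we have $JL^3\leq A$ and $\sqrt{JL/A}\lesssim h^r$. Since $h\geq h_n$, at least one of $J/\sqrt A$ and $J(v_n(h,\ell_n)/A)^{1-1/q}$ is $O(h^r)$.

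In the first case, use Proposition \ref{P:gen}(i). In the second, use part (ii) with $\ell=\Gamma\ell_n$ and $\Gamma>1$. This changes $v_n$ by a bounded factor. Moreover, $N_n(\ell)\beta_n(\ell)\leq M\Gamma^{-\theta}$, and $\beta_n(\ell)=0$ if $\theta=0$ because then $\ell>\overline A_n$. Let $\Gamma\to\infty$. \qed

\subsection{Proof of Theorem \ref{T:rob}}
For $h\in\mathcal H$ we have $1\leq\log(\mathrm e\,\Xi_h)\leq L$, so $K_h\leq CL/\log(\mathrm e\,\Xi_h)$. Every block therefore has volume $Ah^d/K_h\geq A^c$, and there are at most $A$ blocks in total. We condition on sites for which Lemma \ref{L:design} holds for all of them.

Call a block $B$ \emph{bad} if the average $\bar u_B$ of its errors satisfies $|\bar u_B|>h^r$. By Chebyshev's inequality, this has probability at most
\begin{equation}\label{eq:pi}
\pi_h:=\frac{CK_h}{Ah^{2r+d}}\leq\frac C{\Xi_h}.
\end{equation}
Let $F_h$ be the event that some cell contains more than $\epsilon_0K_h$ bad blocks.

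(Step 1) We show that $\|\tilde m_h-m_0\|_\infty\leq C_*h^r$ outside $F_h$. Fix a cell, and let $P_0$ approximate $m_0$ on it within $C_TMh^r$. Put $f=\tilde m_h-P_0$, and let $\|f\|$ be its supremum norm on the cell. The residuals $\xi_B=\bar Y_B-\overline{(P_0)}_B$ of the good blocks satisfy $|\xi_B|\leq t:=(1+C_TM)h^r$. The choice of $c_*$ and $k_0$ gives $\sum_B|\bar f_B|\geq K_hc_*\|f\|/2$. By minimality,
\[
0\geq\sum_B\big(|\xi_B-\bar f_B|-|\xi_B|\big)\geq\sum_B|\bar f_B|-2tK_h-2\sum_{B\text{ bad}}|\bar f_B|\geq K_h\big(c_*\|f\|/4-2t\big).
\]
Hence $\|f\|\leq8t/c_*$, as required.

(Step 2) We construct a coupling. Consider the boxes at any stage of the halving, and let $\ell$ be their longest side. Attach to each box $b$ an indicator $I_b$ that depends only on the errors in $b$ and has mean at most $\pi$. We claim that there are indicators $I_b^*$ with the following properties:
\begin{itemize}
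\item[(a)] $\Prob_S(I_b\neq I_b^*)\leq\beta_n(2\ell)$ for each $b$;
\item[(b)] $\Prob_S(I_b\neq I_b^*\text{ for some }b)\leq CN_n(\ell)\beta_n(2\ell)$;
\item[(c)] for any $k$ boxes in one cell and any $\epsilon\in(0,1)$, $\Prob_S(\sum I_b^*\geq\epsilon k)\leq(2\pi^{\epsilon/D})^k$.
\end{itemize}
Tile $R_n$ by half-open cubes of side $\ell$, and assign each box to the cube containing its center. Color a box by the index of its cube modulo $4$ and by its own grid index modulo $k_0$. There are $D$ colors. The boxes assigned to one cube have a union of diameter at most $2\ell$. Boxes of the same color in different cubes are at distance at least $2\ell$. For each color, apply Lemma \ref{L:cited}(a) to the vectors of indicators belonging to the cubes. This gives (a) and (b).

Two boxes with the same color in the same cell differ by at least $k_0$ steps in a direction that has been halved. In such a direction their side is at least $\ell/2$. Their centers are thus at least $\ell$ apart and lie in different cubes, so the corresponding $I_b^*$ are independent. Among any $\lceil\epsilon k\rceil$ boxes, at least $\epsilon k/D$ share a color. A union bound over subsets proves (c).

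(Step 3) Let $\theta>0$, $\overline A_nh\geq\ell_n$, and let $\Xi_h$ exceed a large constant. We show that
\begin{equation}\label{eq:F1}
\Prob_S(F_h)\leq CA^{-1}+C\{\ell_n/(\overline A_nh)\}^\theta.
\end{equation}
To avoid a logarithmic loss, we apply Step 2 at two scales. Let $K_*$ be a constant of the form $k_0^d2^i$, chosen below, and put $K_0=\min\{K_h,K_*\}$. The boxes at the stage with $K_0$ boxes per cell are called \emph{superblocks}. A superblock is bad if more than a fraction $\epsilon_0/2$ of its blocks are bad. On $F_h$, some cell has more than $\epsilon_0K_0/2$ bad superblocks.

For large $\Xi_h$, (\ref{eq:pi}) gives $2\pi_h^{\epsilon_0/(4D)}\leq(\mathrm e\,\Xi_h)^{-\epsilon_0/(8D)}$. By (\ref{eq:K}),
\[
\big(2\pi_h^{\epsilon_0/(4D)}\big)^{K_h/K_0}\leq A^{-4D/(\epsilon_0K_0)}.
\]
Apply Step 2 to the blocks, whose longest side is at least $A^{c/d}$. Use (c) with $\epsilon=\epsilon_0/4$, and use (a) with Markov's inequality for the number of mismatches. A superblock is then bad with probability at most
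\[
\pi^*=A^{-4D/(\epsilon_0K_0)}+CA^{-c\theta/d}\,1\{K_0=K_*\}.
\]
Here the second term can be omitted when $K_0=K_h$, since superblocks are then blocks and $\pi_h$ is at most the first term.

Next apply Step 2 to the superblocks. By (c), a given cell has at least $\epsilon_0K_0/2$ coupled indicators equal to one with probability at most $2^{K_0}(\pi^*)^{\epsilon_0K_0/(2D)}$. This is at most $CA^{-2}$ if $K_*$ is large enough, and there are at most $A$ cells. The longest side of a superblock is at least $\overline A_nh/K_*$. By (b), the coupling fails with probability at most
\[
CN_n(\overline A_nh)(\overline A_nh)^{-\theta}\leq C\ell_n^\theta(\overline A_nh)^{-\theta}.
\]
This proves (\ref{eq:F1}).

(Step 4) If $h\geq A^{-1/(2r+2d)}$, then $\Xi_h\geq A^c$ and so $K_h\leq C$. A union bound over the blocks gives, without any mixing,
\begin{equation}\label{eq:F2}
\Prob_S(F_h)\leq h^{-d}K_h\pi_h\leq C/(Ah^{2r+2d}).
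\end{equation}
Let $\Gamma$ be large, and let $h_*$ be the smallest element of $\mathcal H$ that is at least $\Gamma(\delta_n^*)^{1/r}$. If $\ell_n/\overline A_n\geq A^{-1/(2r+2d)}$, which includes the case $\theta=0$, sum (\ref{eq:F2}) over $h\geq h_*$. Otherwise sum (\ref{eq:F1}). In both cases, the probability that some $F_h$ with $h\geq h_*$ occurs is at most $C\Gamma^{-c}+CL/A$.

Outside these events, Step 1 shows that $h_*$ satisfies the condition defining $\tilde h$. Hence $\tilde h\leq h_*$ and
\[
\|\tilde m-m_0\|_\infty\leq\|\tilde m_{\tilde h}-\tilde m_{h_*}\|_\infty+\|\tilde m_{h_*}-m_0\|_\infty\leq3C_*(2\Gamma)^r\delta_n^*. \qed
\]

\subsection{Proof of Theorem \ref{T:low}}
Take $\eta=\sigma_\varepsilon=1$, and let the $\varepsilon_i$ be random signs. Fix a smooth $\chi:\R^d\to[0,1]$ that equals one on $[-1,1]^d$ and vanishes outside $[-2,2]^d$. For $h\in(0,1]$ put $\chi_h(x)=\chi(h^{-1}x/A_n)$, so that $\|\chi_h\|_1\leq4^dAh^d$.

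Let $\phi$ be a probability measure on $\prod_j[0,A_{n,j}h]$. For $y\in R_n$ define
\begin{equation}\label{eq:bump}
m_y(z)=c_0h^r(\chi_h*\phi)(A_nz-y).
\end{equation}
If $c_0\in(0,1]$ is small, depending only on $\chi$ and $r$, then $\|m_y\|_{\Lambda^r}\leq1$. Also, $m_y(y/A_n)=c_0h^r$, and $m_y$ vanishes at distance more than $3h$ from $y/A_n$.

(Step 1) We prove the bound $c\delta_n$ for all estimators. Let $h=\delta_n^{1/r}$ and $\phi=1_{[0,1)^d}$, which is allowed by (\ref{eq:thick}). Let $e(x)=c_1\int\phi(x-y)W(dy)$, where $W$ is Gaussian white noise. For small $c_1$, this field satisfies Assumption \ref{A:model}(ii), and $\beta_n(\ell)=0$ for $\ell\geq1$.

Let $y/A_n$ range over a grid of mesh $4h$ in $R_0$. This gives at least $A^c$ functions $m_y$, separated from each other and from zero by $c_0h^r$. Under $m_y$, the data are a fixed function of the sites, the $\varepsilon_i$ and the shifted white noise $c_0h^r\chi_h(x-y)dx+c_1W(dx)$. By the Cameron--Martin formula, the Kullback--Leibler divergence from the model with $m_0=0$ is at most
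\[
c_0^2h^{2r}\|\chi_h\|_2^2/(2c_1^2)\leq Cc_0^2L.
\]
Decrease $c_0$ until this is at most one tenth of the logarithm of the number of hypotheses. The claim follows from \citet[Theorem 2.5]{Ts09}.

(Step 2) We complete the proof of (i). Let $h=\min\{\ell_n/\overline A_n,A^{-1/(2r+2d)}\}$, and let $\phi$ be the point mass at zero. Take (\ref{eq:shot}) with a single process $\Pi$, of intensity $c_1/A$, and with the function $c_0h^r\chi_h$. By Proposition \ref{P:shot},
\[
\|e(0)\|_q\leq Ch^r,\qquad\int|\sigma_e|\leq Cc_1Ah^{2r+2d}\leq Cc_1.
\]
The support of a term has sides at most $4A_{n,j}h\leq4\min\{\ell_n,A_{n,j}\}$. Hence $\beta_n(\ell)=0$ for $\ell>4\ell_n$. For $\ell\leq4\ell_n$, the expected number of terms meeting a set $T_1\subset R_n$ of diameter at most $\ell$ is at most
\[
\frac{c_1}A\prod_j8\min\{\ell_n,A_{n,j}\}=8^dc_1\ell_n^{-\theta}\leq Cc_1\ell^{-\theta}.
\]
The field is therefore admissible for small $c_1\leq1$.

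Let $\Prob_0$ be the model with $m_0=0$. Let $\Prob_1$ be the mixture of the models with $m_0=\zeta m_y$, where $y$ is uniform on $R_n$ and $\zeta$ is a random sign. This trend acts exactly as one more point of $\Pi$. So the law of the data under $\Prob_0$, given that $\Pi$ has one point in $R_n$, equals their law under $\Prob_1$, given that $\Pi$ has no point in $R_n$. The conditioning events have probabilities $c_1\mathrm e^{-c_1}$ and $\mathrm e^{-c_1}$. Thus
\[
\Prob_0(\|\check m\|_\infty\geq c_0h^r/2)+\Prob_1(\|\check m\|_\infty<c_0h^r/2)\geq c_1\mathrm e^{-c_1}.
\]
On each of these two events, the error is at least $c_0h^r/2$. Together with Step 1, this proves (i).

(Step 3) We construct the field for (ii). If $\theta=0$ or $h_n^r\leq\delta_n$, then $\delta_n^{\lin}\leq\delta_n^*$ and (i) applies. So assume that $\theta>0$ and $h:=h_n>\delta_n^{1/r}$. By (\ref{eq:thick}), $A_{n,j}h\geq1$ for all $j$.

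Put $a(t)=\prod_j\min\{t,A_{n,j}\}$, and define $t_k>0$ by
\[
t_k^\theta a(t_k)=2^{-k}A,\qquad k\geq0.
\]
Then $t_0=\ell_n$. Let $B_k=\prod_j[0,s_{kj})$, where $s_{kj}$ is the largest integer power of two not exceeding $\min\{t_k,A_{n,j}h\}$. Put $v_k=|B_k|$ and $\phi_k=1_{B_k}/v_k$. Each $\phi_k$ is an average of finitely many translates of $\phi_{k+1}$.

Let $\omega=d/(d+\theta)<1$. Since $a(t)/a(t')\geq(t/t')^d$ for $t\leq t'$, we have
\[
t_{k+1}\leq2^{-1/(\theta+d)}t_k,\qquad a(t_k)/a(t_0)\geq2^{-k\omega}.
\]
The ratio $\prod_j\min\{t,A_{n,j}h\}/a(t)$ is nonincreasing in $t$. It follows that
\begin{equation}\label{eq:vk}
v_k\geq c2^{-k\omega}v_0,\qquad v_0\sim v_n(h,\ell_n)\geq1.
\end{equation}
Fix $\gamma$ with $(1+\omega)/2<\gamma<1$. Take (\ref{eq:shot}) with
\[
\nu_k=c_12^k/A,\qquad f_k=x_k\phi_k,\qquad x_k=c_2Ah^{r+d}2^{-k\gamma}.
\]
By (\ref{eq:hn}), $x_0\leq Cc_2\min\{A^{1/2},A^{1/q}v_0^{1-1/q}\}$. We have $1/q+\omega(1-1/q)\leq(1+\omega)/2$, so Proposition \ref{P:shot} and (\ref{eq:vk}) give
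\begin{align*}
\|e(0)\|_q&\leq C\sum_kx_k\big(\nu_k^{1/2}v_k^{-1/2}+\nu_k^{1/q}v_k^{1/q-1}\big)\leq Cc_2\sum_k2^{k\{(1+\omega)/2-\gamma\}}\leq Cc_2,\\
\int|\sigma_e|&\leq\sum_k\nu_kx_k^2\leq Cc_2^2.
\end{align*}
Let $T_1,T_2$ be as in (\ref{eq:beta}). A term with $t_k\leq\ell$ cannot meet both sets. The expected number of terms with $t_k>\ell$ that meet $T_1$ is at most
\[
\sum_{k:t_k>\ell}2^d\nu_ka(t_k)=2^dc_1\sum_{k:t_k>\ell}t_k^{-\theta}\leq Cc_1\ell^{-\theta}.
\]
Fix $c_1,c_2\leq1$ so small that the field is admissible.

(Step 4) Let $\check m=\sum_iY_iw_i$, let $\epsilon=c_3h^r$, and put $p=\sup_{\mathcal P_n}\Prob(\|\check m-m_0\|_\infty\geq\epsilon)$. Given the sites, define the seminorm $\Delta(f)=\|\sum_if(S_i)w_i\|_\infty$, and write $\Delta(u)=\|\sum_iu_iw_i\|_\infty$. The model with $m_0=0$ shows that $\Prob(\Delta(u)\geq\epsilon)\leq p$. Put
\[
G_k(y)=\Delta(\phi_k(\cdot-y)),\qquad E_k=\{y:x_kG_k(y)>\epsilon\},\qquad\Omega=\Big\{\sum_k2^k|E_k|\leq A\Big\}.
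\]
The sets $E_k$ are bounded and depend only on the sites. They are empty for large $k$, because $x_k/v_k\to0$.

Outside $\Omega$, with conditional probability at least $1-\mathrm e^{-c_1}$, some $\Pi_k$ has a point in $E_k$. Select one such point using the locations only, and condition on everything except its sign. By the triangle inequality, $\Delta(u)>\epsilon$ for at least one of the two signs. Therefore
\begin{equation}\label{eq:p1}
p\geq\tfrac12(1-\mathrm e^{-c_1})\Prob(\Omega^c).
\end{equation}

Now work on $\Omega$. For every integrable $\varrho:\R^d\to[0,1]$,
\[
\int\varrho\,G_k\leq\frac\epsilon{x_k}\int\varrho+\int_{E_k}G_k.
\]
As $\phi_k$ is an average of translates of $\phi_{k+1}$, we have $\int_{E_k}G_k\leq\int\varrho_kG_{k+1}$, where $\varrho_k$ is an average of translates of $1_{E_k}$. Iterating these two inequalities and using $\gamma<1$, we find that whenever $\int\varrho=A$,
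\begin{equation}\label{eq:iter}
\int\varrho\,G_0\leq\frac{\epsilon A}{x_0}+\epsilon\sum_{k\geq0}\frac{2^{-k}A}{x_{k+1}}\leq\frac{C\epsilon A}{x_0}.
\end{equation}

Take $\phi=\phi_0$ in (\ref{eq:bump}) and put $f=\chi_h*\phi_0$. Then $\Delta(f(\cdot-y))\leq\int\chi_h(y')G_0(y+y')dy'$. Apply (\ref{eq:iter}) with $\varrho=1_{R_n}*\chi_h/\|\chi_h\|_1$ to get
\[
\frac1A\int_{R_n}\Delta(f(\cdot-y))dy\leq\frac{C\epsilon Ah^d}{x_0}\leq Cc_3.
\]
Choose $c_3\leq c_0/4$ with $Cc_3\leq1/4$. Then $\Delta(f(\cdot-y))\leq1/2$ for at least half of the points $y\in R_n$. For such $y$ and $m_0=m_y$, the error at $y/A_n$ is at least $c_0h^r/2-\Delta(u)\geq2\epsilon-\Delta(u)$. So either $\Delta(u)\geq\epsilon$ or the error is at least $\epsilon$. Averaging over $y$ and the sites gives $2p\geq\Prob(\Omega)/2$. With (\ref{eq:p1}), this bounds $p$ away from zero. \qed

\subsection{Proof of Corollary \ref{C:iso}}
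Condition (\ref{eq:thick}) holds, and $\ell_n\sim A^{1/(d+\theta)}$. This gives the formula for $\delta_n^*$. At $h=A^{-\lambda/(r+d)}$ we have $Ah^d\geq A^{1-\lambda}$ and $v_n(h,\ell_n)\sim\min\{A^{d/(d+\theta)},Ah^d\}$. Both sides of (\ref{eq:hn}) are then of order $A^{-\lambda}$, so $h_n\sim A^{-\lambda/(r+d)}$. Finally, $h_n^r\lesssim\delta_n$ if and only if $\lambda\geq(r+d)/(2r+d)$. The right side exceeds $1/2$, so this is (\ref{eq:crit}). \qed

\subsection{Proof of Theorem \ref{T:alpha}}
If $\lambda=1/2$, use Proposition \ref{P:gen}(i). Assume that $\lambda>1/2$, and work on the event $\Omega_n$ from the proof of that proposition.

(Step 1) Use the cubes $B$ of side $\ell$, the colors and the sums $U_{jB}$ from that proof. Put $\alpha=\alpha_n(\ell)$ and define $\bar n$ by $n\bar n^{q-1}=\sum_Bn_B^q$. Jensen's inequality gives $\sum_Bn_B^2\leq n\bar n$. We show that for every $s\geq q$, with $C$ independent of $s$,
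\begin{equation}\label{eq:max}
\E_S\max_j|T_j|\leq C\big\{\sqrt{sV}J^{1/s}+n^{1/q}(s\bar n+n\alpha)^{1-1/q}\big\}.
\end{equation}
It suffices to treat one color. Order its cubes, and let $\E_B$ denote expectation given the sites and the errors in the cubes preceding $B$. Put $D_B(X)=X-\E_BX$, and define $y$ by $sy^q=n\bar n^{q-1}$. For $U=U_{jB}$, let $\tilde U=U1\{|U|\leq y\}$ and $H=1\{\E_BU^2\leq2\E_SU^2\}$. Then
\[
U=\E_BU+(1-H)D_B(U)+HD_B(U-\tilde U)+HD_B(\tilde U).
\]
Summing over $B$ gives four terms $T_j^{(1)},\dots,T_j^{(4)}$.

Lemma \ref{L:cited}(c), applied to each $u_i$, gives $\sum_j\E_S|T_j^{(1)}|\leq Cn\alpha^{1-1/q}$.

The second term is a sum of martingale differences. On $\{H=0\}$ we have $\E_BU^2\leq2|\E_BU^2-\E_SU^2|$. Lemma \ref{L:cited}(c), applied to each product $u_iu_k$ with exponent $q/2$, gives
\[
\sum_j\E_S(T_j^{(2)})^2\leq C\alpha^{1-2/q}\sum_Bn_B^2\leq Cn\bar n\alpha^{1-2/q}\leq Cn^{2/q}(\bar n+n\alpha)^{2-2/q}.
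\]

Since $\sum_{j,B}\E_S|U_{jB}|^q\leq Cn\bar n^{q-1}=Csy^q$, we have $\sum_j\E_S|T_j^{(3)}|\leq Csy$.

The fourth term is a martingale whose conditional variances sum to at most $2V$, by the definition of $H$ and (\ref{eq:V}). Also $\sum_{j,B}\E_S|\tilde U_{jB}|^s\leq Csy^s$. Lemma \ref{L:cited}(d) yields
\[
\Big(\sum_j\E_S|T_j^{(4)}|^s\Big)^{1/s}\leq C\big\{\sqrt{sV}J^{1/s}+sy\big\}.
\]
As $sy=n^{1/q}(s\bar n)^{1-1/q}$, these four bounds prove (\ref{eq:max}).

(Step 2) Take $\ell=(A/s)^{1/(\theta+d)}$. As in (\ref{eq:count}), $\bar n=O_p(\mu\ell^d)$. Hence $s\bar n+n\alpha=O_p(n(s/A)^{\theta/(\theta+d)})$, and (\ref{eq:red}) gives
\[
\|\hat m-m_0\|_\infty=O_p\big(J^{-r/d}+\varsigma_n+\sqrt{sJ/A}\,J^{1/s}+J(s/A)^\lambda\big).
\]
If (\ref{eq:crit}) holds, take $s=L$. Then $J^{1/s}\leq\mathrm e$ and $J(L/A)^\lambda\leq J(L/A)^{(r+d)/(2r+d)}\sim\delta_n$. Otherwise $JA^{-\lambda}\sim\delta_n^\alpha$, and $\sqrt{J/A}$ is smaller than $\delta_n^\alpha$ by a power of $A$. A sufficiently large constant $s$ then gives the result. \qed

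\section{Proofs for Section \ref{Sec:ex}}

\subsection{Proof of Proposition \ref{P:shot}}
The moment bound follows from Lemma \ref{L:cited}(e) and the triangle inequality. It also shows that the series converges almost surely at each point. We set $e(x)=0$ where it diverges. The covariance is $\sigma_e(x)=\sum_k\nu_k\int f_k(y)f_k(x+y)dy$, which gives the second bound.

Let $e'$ be obtained by deleting the terms that are nonzero on both sets, and let $m$ be their expected number. Then $e'|_{T_1}$ and $e|_{T_2}$ depend on disjoint parts of the Poisson processes, so they are independent. Moreover, $e'|_{T_1}=e|_{T_1}$ with probability at least $1-m$. Both the joint law of $(e|_{T_1},e|_{T_2})$ and the product of its marginals are therefore within total variation distance $m$ of the law of $(e'|_{T_1},e|_{T_2})$. \qed

\subsection{Proof of Proposition \ref{P:levy}}
The field satisfies Assumption \ref{A:model}(ii) for a suitable $M$, so (\ref{eq:red}) and (\ref{eq:V}) apply. We have
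\[
T_j=\int W_j\,d\mathcal L+\sum_ia_{ji}\sigma_\varepsilon(Z_i)\varepsilon_i,\qquad W_j(y)=\sum_ia_{ji}\eta(Z_i)\kappa(S_i-y).
\]
Split the integral over the unit lattice cubes. Given the sites, $T_j$ is then a sum of independent centered variables with total variance at most $V$. By Lemma \ref{L:cited}(e) and Jensen's inequality on each cube, their $q$th moments, summed also over $j$, total at most
\[
Cn+C\int\Big(\sum_i|\kappa(S_i-y)|\Big)^qdy.
\]
Since $\kappa$ is bounded and $\sum_i\E|\kappa(S_i-y)|\leq C\mu$, Lemma \ref{L:count} bounds the expectation of this quantity by $Cn\mu^{q-1}$, as in (\ref{eq:count}). Lemma \ref{L:cited}(b) now gives $\max_j|T_j|=O_p(\mu\sqrt{AL/J}+\mu A^{1/q})$. The stochastic term in (\ref{eq:red}) is thus $O_p(\sqrt{JL/A}+JA^{1/q-1})$. This is $O_p(\delta_n)$, because $1-1/q=(r+d)/(2r+d)$. \qed

\section{Auxiliary lemmas}

\begin{lemma}\label{L:count}
If $X$ is a sum of independent $[0,1]$-valued variables, then $\Prob(X>2\E X+t)\leq\mathrm e^{-t}$, and $\E X^p\leq C_p(1+\E X)^p$ for every $p>0$.
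\end{lemma}

\begin{proof}
The inequality $\mathrm e^x\leq1+2x$ on $[0,1]$ gives $\E\mathrm e^X\leq\mathrm e^{2\E X}$. Both claims follow.
\end{proof}

\begin{lemma}\label{L:design}
Suppose that Assumptions \ref{A:model} and \ref{A:design} hold. Consider a deterministic family of at most $A$ boxes in $R_n$, each of volume at least $L^3$. With probability tending to one uniformly, every box $B$ in the family satisfies
\[
c\mu|B|\leq n_B\leq C\mu|B|,\qquad\sum_{i,k:\,S_i,S_k\in B}|\E_Su_iu_k|\leq C\mu^2|B|.
\]
\end{lemma}

\begin{proof}
The first claim follows from Chernoff's bound. In the second, the diagonal contributes at most $Cn_B\leq C\mu^2|B|$.

For the other terms, put $\bar\sigma=|\sigma_e|/M^2\leq1$. Then $\E\bar\sigma(S_1-x)\leq C/A$ for all $x$. Apply Lemma \ref{L:count} conditionally on $S_k$, and take a union bound over the $n=\mu A$ indices. With probability at least $1-A^{-1}$,
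\begin{equation}\label{eq:rows}
\max_k\sum_{i<k}\bar\sigma(S_i-S_k)\leq t:=C(\mu+L).
\end{equation}
Fix $B$ and put
\[
X_k=1\{S_k\in B\}\min\Big\{t,\sum_{i<k:\,S_i\in B}\bar\sigma(S_i-S_k)\Big\},\qquad\bar X_k=\E[X_k\mid S_1,\dots,S_{k-1}].
\]
Then $\bar X_k\leq Cn_B/A$, and $\exp\{\sum_{l\leq k}(X_l-2\bar X_l)/t\}$ is a supermartingale. With probability at least $1-A^{-3}$, we therefore have $\sum_kX_k\leq C\mu n_B+3tL$. The right side is at most $C\mu^2|B|$ when the first claim holds. On the event (\ref{eq:rows}), the truncation at $t$ has no effect. A union bound over the boxes completes the proof.
\end{proof}

We use the following published results without proof.

\begin{lemma}\label{L:cited}
\begin{itemize}
\item[(a)] \textup{(\citealp{Be79}; see \citealp[Chapter 5]{Ri17}.)} Let $X_1,\dots,X_k$ be random vectors, and let $\beta_b$ be the $\beta$-mixing coefficient between $X_b$ and $(X_1,\dots,X_{b-1})$. On an extended probability space there are independent $X_b^*$, distributed as $X_b$, with $\Prob(X_b^*\neq X_b)\leq\beta_b$.
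\item[(b)] \textup{(Fuk--Nagaev inequality; \citealp{Na79}.)} For independent centered $X_b$, $q\geq2$ and $x>0$,
\[
\Prob\Big(\Big|\sum_bX_b\Big|>x\Big)\leq2\exp\Big(-c_qx^2\Big/\sum_b\E X_b^2\Big)+C_qx^{-q}\sum_b\E|X_b|^q.
\]
This extends to $L^2$-convergent series by taking limits.
\item[(c)] \textup{(\citealp{Mc75}.)} If $\alpha$ is the strong mixing coefficient between $X$ and a $\sigma$-field $\mathcal G$, then $\|\E[X|\mathcal G]-\E X\|_1\leq6\alpha^{1-1/p}\|X\|_p$ for $p\geq1$.
\item[(d)] \textup{(\citealp[Theorem 4.1]{Pi94}.)} For martingale differences $X_b$ with respect to $(\mathcal G_b)$ and $s\geq2$, with an absolute constant $C$,
\[
\Big\|\sum_bX_b\Big\|_s\leq C\sqrt s\,\Big\|\Big(\sum_b\E[X_b^2|\mathcal G_{b-1}]\Big)^{1/2}\Big\|_s+Cs\,\big\|\max_b|X_b|\big\|_s.
\]
\item[(e)] \textup{(Kunita's inequality; \citealp[Section 4.4]{Ap09}.)} A centered infinitely divisible variable $X$ with L\'evy measure $\nu$ satisfies $\E|X|^q\leq C_q\{(\E X^2)^{q/2}+\int|x|^q\nu(dx)\}$ for $q\geq2$.
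\end{itemize}
\end{lemma}

\end{document}
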